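\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cY}{\mathcal Y}
\newcommand{\adj}{\operatorname{adj}}

\begin{document}

\title{Gauged Axions and the Strength of their Periodic Potential}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The periodic potential of a gauged axion is usually written down model by model, with an undetermined strength. We determine how small gauge invariance can make it. For any compact extra gauge group, and any number of St\"uckelberg fields, singlets, Higgs doublets and heavy quarks, we construct a gauge invariant operator whose phase is the QCD angle and whose magnitude is a product of physical masses. A family of models saturates the resulting bound to all orders in perturbation theory. If Planck-suppressed operators have coefficients of order one, a solution of the strong CP problem with one doublet requires the equivalent of at least five heavy quarks. With two doublets and no heavy quarks, it requires new Higgs bosons below about $13\,\mathrm{TeV}/\sqrt{\sin2\beta}$ for the usual Yukawa structure, and below about $10^7$ GeV for an arbitrary one.
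\end{abstract}

\section{Introduction}

The Peccei-Quinn (PQ) mechanism \cite{PQ} explains the smallness of the neutron electric dipole moment by turning the QCD angle $\bar\theta$ into a field, the axion \cite{WW}. It works only if QCD dominates the axion potential to one part in $10^{10}$. Since gravity is not expected to respect global symmetries, the other contributions must be controlled in some way, most commonly by a gauge symmetry \cite{quality}.

Gauged axions arise when the Standard Model is extended by an anomalous $U(1)_B$, whose anomaly is cancelled by the Wess-Zumino couplings of a St\"uckelberg field $b$ \cite{CIK}. In the two-doublet model discussed by Corian\`o, Guzzi and Mariano \cite{CGM}, following \cite{CIK,CGLM}, gauge invariance allows an ``extra potential'' for the physical axion $\chi$,
\begin{equation}
V'=4v_uv_d(\lambda_0+\lambda_2v_d^2+\lambda_3v_u^2)\cos\frac{\chi}{\sigma_\chi}
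+2\lambda_1v_u^2v_d^2\cos\frac{2\chi}{\sigma_\chi},
\label{old}
\end{equation}
where $\sigma_\chi$ is of the order of the electroweak scale. The strength of this potential is left as an open issue in \cite{CGM}. It remains an input in a recent hidden-sector version of the model \cite{CL}.

There is also a large literature in which gauge charges are chosen to suppress such potentials (see \cite{models,DNU,SY}), with the leading operator found separately in each model. Two general facts are known. First, the determinant of a quark mass matrix provides a PQ-violating invariant \cite{Cheung,DNS}. Second, the exchange of heavy fields can make the potential much larger than the leading operator suggests \cite{Bonnefoy}. The first fact is our starting point. When the ordinary quarks take part in the anomaly it gives no constraint by itself, because the determinant is then at most $v^6/M_{Pl}^2\sim10^{-25}\,\mathrm{GeV}^4$, with $v=174$ GeV.

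We show that the electroweak expectation values can always be removed from the determinant in a gauge invariant way, the masses of the heavy doublets taking their place. This gives an extra potential
\begin{equation}
V'=2|c|\,\cA\cos(\bar\theta+\arg c),\qquad
\cA=\Lambda^4\,e^{-S}\,\cY\,\prod_Q\Big(\frac{m_Q}{\Lambda}\Big)^{\nu_Q}
\prod_{i=1}^{N-1}\Big(\frac{m_i}{\Lambda}\Big)^{6},
\label{main}
\end{equation}
which no choice of gauge group or charges can forbid. Here $\Lambda$ is the cutoff and $c$ is a Wilson coefficient. The $m_Q$ are the masses of the heavy coloured fermions, with $\nu_Q=1$ for a triplet, and the $m_i$ are those of the heavy doublets. The factor $\cY$ is at least the product of the six quark Yukawa couplings when these descend from couplings no larger than one. The factor $e^{-S}$ allows for an instanton suppression of the St\"uckelberg fields that couple to gluons.

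We first derive (\ref{main}) and turn it into limits on the spectrum. We then strengthen it for models with many doublets. Finally we give models in which nothing larger is generated, including the effects of \cite{Bonnefoy}. To our knowledge these general results are new.

\subsection{The phase-dependent potential}

We consider weakly coupled four-dimensional theories in which all particles lighter than $\Lambda$ are retained, with the following properties.
\begin{enumerate}
\item The gauge group is $SU(3)\times SU(2)\times U(1)_Y\times K$. The group $K$ is compact and may have anomalous abelian, non-abelian and discrete factors.
\item The scalars with expectation values are $N$ doublets $H_a$ of hypercharge $1/2$, Standard Model singlets $\phi$, and St\"uckelberg phases $U_I=e^{ib_I/F_I}$, where $2\pi F_I$ is the period of $b_I$. The doublets and singlets lie in arbitrary unitary representations of $K$. We write $\Phi=(\phi,U)$.
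\item The coloured fermions are the three families of quarks and a set that is vector-like under the Standard Model group. All are massive at tree level. Their mass matrices are polynomials in the scalars and their conjugates, and may include higher-dimensional operators and arbitrary mixing.
\item One doublet is light. The other doublets and the extra coloured fermions are heavy compared with $v$.
\end{enumerate}
Kinetic terms are taken to be canonical.

\paragraph{The QCD angle as an invariant.}
The topological term is
\begin{equation}
\frac{g_3^2}{32\pi^2}\Big(\theta+\sum_Ir_I\frac{b_I}{F_I}\Big)G^a_{\mu\nu}\tilde G^{a\mu\nu},
\end{equation}
where the Wess-Zumino coefficients $r_I$ are integers by periodicity. Set $H_a=(0,h_a)^T$, and let $\cM_R(\Phi,h)$ be the mass matrix pairing the left-handed fermions in the colour representations $R$ and $\bar R$. With $T_R$ the Dynkin index, define the integers $\nu_R=2T_R$ for a complex pair and $\nu_R=T_R$ for a real representation. Thus $\nu=1$ for a Dirac triplet, $5$ for a Dirac sextet and $3$ for a Majorana octet. The physical angle $\bar\theta$ is the phase of the polynomial
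\begin{equation}
\cD(\Phi,h)=e^{i\theta}\prod_IU_I^{r_I}\prod_{\{R,\bar R\}}\Big[\det\frac{\cM_R(\Phi,h)}{\Lambda}\Big]^{\nu_R}.
\label{D}
\end{equation}

This polynomial is invariant under $K\times U(1)_Y$. Indeed, let an element $g$ act on the fermions of colour $R$ by the unitary matrix $\rho_R$. Invariance of the mass terms implies that $\det\cM_R$ is divided by $\det\rho_R\det\rho_{\bar R}$. The product of determinants in (\ref{D}) is therefore divided by
\begin{equation}
J(g)=\prod_R(\det\rho_R)^{2T_R}.
\end{equation}
This is the anomalous phase of the fermion measure in a background of unit instanton number. Cancellation of the colour anomaly is the condition that $\prod_IU_I^{r_I}$ be multiplied by the same $J(g)$, and the invariance follows.

Property 4 has not been used so far, and we can apply (\ref{D}) to the model of \cite{CGM}. There $\cD$ is the cube of the invariant built from $H_u^\dagger H_d$ and $b$, so that $\bar\theta=3\chi/\sigma_\chi+\mathrm{const}$. The expression for $\sigma_\chi$ in \cite{CGLM} obeys $\sigma_\chi\le\sqrt2\,v_uv_d/v$, which gives a decay constant $f_a=\sigma_\chi/3\le41$ GeV for any St\"uckelberg mass $M$. The larger scale $M^2/v$ used in \cite{CGLM} describes the Wess-Zumino vertex alone. An invisible axion therefore needs more fields, which is why we allow for singlets.

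\paragraph{The term of degree six.}
Let $\cD_6$ be the part of $\cD$ that is homogeneous of degree six in $h$ and $\bar h$. It is separately invariant, because the gauge group acts linearly on $h$. By hypercharge invariance it has the form
\begin{equation}
\cD_6=\Lambda^{-6}\,T^{abc}_{def}(\Phi)\,h_ah_bh_c\,\bar h^d\bar h^e\bar h^f .
\end{equation}
We take $T$ symmetric in its upper and in its lower indices. It is then unique, and so it is a covariant tensor of $K$, polynomial in $\Phi$.

Now put $\Phi$ at its vacuum value and set $h=tn$, where $t>0$ and $n$ is the unit vector along the light doublet. For small $t$ the singular values of the fermion mass matrices are $m_Q+O(t)$ for the heavy states and $y_qt+O(t^2)$ for the six quarks. The $y_q$ are the Standard Model Yukawa couplings. The modulus of a determinant is the product of the singular values, so the coefficient of $t^6$ in (\ref{D}) gives
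\begin{equation}
T^{abc}_{def}\,n_an_bn_c\,\bar n^d\bar n^e\bar n^f
=e^{i\bar\theta}\prod_qy_q\prod_Q\Big(\frac{m_Q}{\Lambda}\Big)^{\nu_Q}.
\label{Tn}
\end{equation}

\paragraph{Removing the doublets.}
Write the part of the potential quadratic in the doublets as $H^\dagger[m_0^2+M^2(\Phi)]H$. The constant $m_0^2=O(v^2)$ is chosen so that, in the vacuum, $M^2$ has the eigenvalues $0,m_1^2,\dots,m_{N-1}^2$, with null vector $n$. Consider the adjugate, or transposed cofactor matrix,
\begin{equation}
A(\Phi)=\adj\big[M^2(\Phi)/\Lambda^2\big],
\end{equation}
with $A=1$ for $N=1$. It is a polynomial in $\Phi$. Under $H\to\rho H$ we have $M^2\to\rho M^2\rho^\dagger$ and hence $A\to\rho A\rho^\dagger$, so that $A$ transforms as $hh^\dagger$. Diagonalizing $M^2$ in the vacuum gives
\begin{equation}
A=nn^\dagger\prod_{i=1}^{N-1}\frac{m_i^2}{\Lambda^2}.
\label{Avac}
\end{equation}

In some ultraviolet completions each power of $U_I$ in the potential comes with a factor $e^{-S_I}$. The mass matrices already contain these factors, and the explicit powers of $U_I$ in (\ref{D}) contribute $e^{-S}$ with $S=\sum_I|r_I|S_I$. We therefore define
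\begin{equation}
\cO(\Phi)=\Lambda^4e^{-S}\,T^{abc}_{def}(\Phi)\,A_a{}^dA_b{}^eA_c{}^f .
\label{O}
\end{equation}
This is a gauge invariant polynomial in the singlets and St\"uckelberg phases alone. From (\ref{Tn}) and (\ref{Avac}), its value in the vacuum is
\begin{equation}
\cO=\cA\,e^{i\bar\theta},\qquad \cY=\prod_qy_q .
\label{general}
\end{equation}
The term $c\,\cO+\mathrm{h.c.}$ is then the potential (\ref{main}).

The result is stronger for the Yukawa structure of \cite{CGM}, which we call standard. In this case the light quarks do not mix with heavy ones, and they couple through constant matrices $Y_u$ and $Y_d$ to two doublets $H_u$ and $H_d$, which coincide if $N=1$. Their contribution to (\ref{D}) is $\det Y_u\det Y_d\,(\bar h_uh_d)^3/\Lambda^6$. We can drop the constant $|\det Y_u\det Y_d|$ without affecting gauge invariance, and obtain (\ref{main}) with
\begin{equation}
\cY=|n_un_d|^3 .
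\label{standard}
\end{equation}
This equals $1$ for one doublet and $\sin^3\beta\cos^3\beta$ for two.

\section{Strong CP violation and the heavy spectrum}

Equations (\ref{general}) and (\ref{standard}) are algebraic identities. To draw physical conclusions we make the usual assumption \cite{quality} that allowed phase-dependent operators have independent complex coefficients of order one in units of $\Lambda$, apart from the factors $e^{-S_I}$. Scalar masses may be tuned, as they must be to obtain the electroweak scale. The coefficients of $\cO$ are sums of products of dimensionless couplings of the Lagrangian, with no inverse powers of small parameters. The natural range of $c$ therefore includes $|c|\sim1$.

The new term can be cancelled by the others only through tuning. Near a given vacuum write
\[
V=V_0(\bar\theta)+2\cA\,\mathrm{Re}(ce^{i\bar\theta}),
\]
where $V_0$ includes QCD and all other operators. The masses in $\cA$ are constant along the axion direction, up to PQ-violating corrections of higher order. Let $\kappa$ be the maximum of $|V_0''|$ for $|\bar\theta|\le\theta_0$. A stationary point in this interval satisfies $V_0'(\bar\theta)=2\cA\,\mathrm{Im}(ce^{i\bar\theta})$. For $|c|\le1$ this requires
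\begin{equation}
\Big|\mathrm{Im}\,c-\frac{V_0'(0)}{2\cA}\Big|\le\theta_0\Big(1+\frac{\kappa}{2\cA}\Big).
\end{equation}
Whatever the value of $V_0'(0)$, this strip covers at most a fraction $(2\theta_0/\pi)(2+\kappa/\cA)$ of the unit disk.

For a QCD axion $\kappa$ is the topological susceptibility, $(75.5\ \mathrm{MeV})^4$ \cite{GHVV}, and the neutron dipole moment requires $\theta_0\simeq10^{-10}$ \cite{EDM}. An untuned solution of the strong CP problem thus needs
\begin{equation}
\cA\lesssim\kappa\theta_0\simeq3.2\times10^{-15}\ \mathrm{GeV}^4 .
\label{crit}
\end{equation}
For $\Lambda=M_{Pl}=1.22\times10^{19}$ GeV this becomes a sum rule on the spectrum,
\begin{equation}
\sum_Q\nu_Q\log_{10}\frac{\Lambda}{m_Q}+6\sum_i\log_{10}\frac{\Lambda}{m_i}
+\log_{10}\frac1{\cY}+\frac{S}{\ln10}\;\gtrsim\;90.8 .
\label{sumrule}
\end{equation}
The charges, the group $K$ and the decay constant have all dropped out. For an arbitrary flavour structure $\log_{10}(1/\cY)\simeq17.8$, using the couplings at the top mass.

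We now set $S=0$. This covers unsuppressed St\"uckelberg operators, and also every continuous or discrete gauge symmetry without a Wess-Zumino coupling to gluons.

\paragraph{One doublet.}
For $m_Q\ge1$ TeV each unit of $\nu_Q$ contributes at most $16.1$ to (\ref{sumrule}). Hence
\begin{equation}
\sum_Q\nu_Q\ge5\quad\text{(any flavour structure)},\qquad
\sum_Q\nu_Q\ge6\quad\text{(standard)}.
\label{count}
\end{equation}
With one unit fewer, (\ref{crit}) is violated by more than eight and ten orders of magnitude respectively. In particular, no gauge symmetry can protect a hadronic axion with a single heavy triplet. The first sum in (\ref{sumrule}) also controls the running of the strong coupling. At one loop the heavy fermions must lower $\alpha_s^{-1}(M_{Pl})$ by
\begin{equation}
\frac1{3\pi}\sum_Q\nu_Q\ln\frac{\Lambda}{m_Q}\gtrsim18 .
\end{equation}

\paragraph{Two doublets and no heavy quarks.}
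Here $\cA=\cY m_H^6/\Lambda^2$, where $m_H$ is the mass of the heavy doublet, and
\begin{equation}
m_H\lesssim8\times10^{6}\ \mathrm{GeV}\quad\text{(any flavour structure)},\qquad
m_H\lesssim\frac{12.5\ \mathrm{TeV}}{\sqrt{\sin2\beta}}\quad\text{(standard)}.
\label{mH}
\end{equation}
For the value $\tan\beta=40$ used in \cite{CGM}, the second limit is $56$ TeV. The common choice $m_H\sim f_a\gtrsim10^9$ GeV cannot be protected, even by a gauged flavour symmetry.

These mass limits scale as $\Lambda^{1/3}|c|^{-1/6}$, so they depend only weakly on the meaning of ``order one''. Some authors divide an operator $\phi^p$ by $p!$. This is an additional suppression relative to our assumption, and it has to be included in $c$. In the model of \cite{SY} it amounts to $(4!)^3/12!$ and relaxes (\ref{mH}) by a factor $5.7$.

\subsection{Several Higgs doublets}

Equation (\ref{main}) suggests that one could relax (\ref{mH}) by adding doublets, since each brings a factor $(m_i/\Lambda)^6$. For the standard Yukawa structure, with $H_u$ and $H_d$ two distinct doublets, loops undo this gain. Closed Higgs lines have been considered for small instantons in \cite{CRS} and for specific Planck-suppressed operators in \cite{BCT}. Here we bound their effect for any $N$.

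The operator
\begin{equation}
\cO'=e^{-S}e^{i\theta}\prod_IU_I^{r_I}\prod_{\rm heavy}\Big[\det\frac{\cM_R(\Phi,0)}{\Lambda}\Big]^{\nu_R}\frac{(H_u^\dagger H_d)^3}{\Lambda^2}
\end{equation}
is gauge invariant, being $\cD_6$ up to a constant. We neglect $v$ and work at lowest order in the other couplings. The six Wick contractions carry a factor $2$ for each closed $SU(2)$ index loop, for a total of $8+3\cdot4+2\cdot2=24$. Thus
\begin{equation}
\langle(H_u^\dagger H_d)^3\rangle=24\Big(\frac{\Gamma}{16\pi^2}\Big)^3,\qquad
\Gamma=\int_0^{\Lambda^2}\!ds\,s\,P_{du}(s),\qquad P(s)=(s+M^2)^{-1},
\end{equation}
where $s$ is the squared Euclidean momentum.

We have $\det(s+M^2)=s\prod_i(s+m_i^2)$. Grouping the permutations in a cofactor by the path that joins $d$ to $u$ gives the standard expansion
\begin{equation}
\adj(s+M^2)_{du}=\sum_\gamma\omega_\gamma\,\Delta_\gamma(s),\qquad
\omega_\gamma=\prod_{(ab)\in\gamma}(-M^2_{ab}).
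\end{equation}
The sum runs over self-avoiding paths from $d$ to $u$. The factor $\Delta_\gamma(s)$ is the principal minor of $s+M^2$ on the doublets not visited by $\gamma$. It follows that
\begin{equation}
\Gamma=\sum_\gamma\omega_\gamma I_\gamma,\qquad
I_\gamma=\int_0^{\Lambda^2}\!ds\,\frac{\Delta_\gamma(s)}{\prod_i(s+m_i^2)} .
\end{equation}
Since $M^2$ is positive semidefinite, $\Delta_\gamma(s)\ge\Delta_\gamma(0)\ge0$. Moreover, (\ref{Avac}) gives $\sum_\gamma\omega_\gamma\Delta_\gamma(0)=n_d\bar n_u\prod_im_i^2$. Using the triangle inequality and $1+x\le e^x$ we find
\begin{equation}
\sum_\gamma|\omega_\gamma|I_\gamma\ \ge\ |n_un_d|\int_0^{\Lambda^2}\frac{ds}{\prod_i(1+s/m_i^2)}
\ \ge\ |n_un_d|\,m_*^2\,\big(1-e^{-\Lambda^2/m_*^2}\big),
\label{paths}
\end{equation}
where $m_*^{-2}=\sum_im_i^{-2}$.

Suppose first that all the $\omega_\gamma$ have the same phase. This is automatic if there is only one path, as in a chain or tree of doublets. Then $|\Gamma|$ equals the left side of (\ref{paths}), and $\langle\cO'\rangle$ has the phase $\bar\theta$. For $m_*\ll\Lambda$,
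\begin{equation}
|\langle\cO'\rangle|\ \ge\ \frac{24\,e^{-S}}{\Lambda^2}\Big(\frac{|n_un_d|\,m_*^2}{16\pi^2}\Big)^3\prod_Q\Big(\frac{m_Q}{\Lambda}\Big)^{\nu_Q}.
\end{equation}
The lightest extra doublet has $m_1^2\le(N-1)m_*^2$. With $S=0$ and no heavy quarks, the criterion (\ref{crit}) applied to $\cO'$ gives
\begin{equation}
m_1\lesssim66\ \mathrm{TeV}\,\sqrt{\frac{N-1}{|n_un_d|}}\ .
\label{many}
\end{equation}

If the phases differ, (\ref{paths}) shows that this limit can be avoided only by a cancellation between paths. No gauge symmetry can make the cancellation exact. To see this, multiply the kinetic term of $H_u$ by $1+\zeta$, which respects all the symmetries and leaves one doublet massless. Then
\begin{equation}
\Gamma(\zeta)=\int_0^{\Lambda^2}\!ds\,\frac{sP_{du}(s)}{1+\zeta\,\eta(s)},\qquad\eta(s)=sP_{uu}(s)\in(0,1),
\end{equation}
which is analytic for $\zeta>-1$. Because $|n_u|<1$, the spectral decomposition of $P$ shows that $\eta$ is strictly increasing. If $\Gamma(\zeta)$ vanished identically, $sP_{du}$ would be orthogonal to all polynomials in $\eta$, and so would vanish by the Weierstrass theorem. This is impossible, since $sP_{du}\to n_d\bar n_u\neq0$ as $s\to0$. The zeros of $\Gamma(\zeta)$ are therefore isolated. The bound (\ref{sumrule}) holds even at those points.

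\subsection{Models that saturate the bound}

We now show that, for one or two doublets, no general bound can have a stronger dependence on the masses than (\ref{main}). The models use one anomalous $U(1)_B$, one St\"uckelberg phase $U$, one singlet $\phi$, and any number of colour triplets $Q_j$ with no electroweak charges. Given integers $k\ge2$ and $l_j\ge1$, the nonzero charges are
\begin{center}
\begin{tabular}{c|cccccc}
 & $\phi$ & $H_d$ & $d_R,\ e_R$ & $Q_{jL}$ & $Q_{jR}$ & $U$\\ \hline
$q^B$ & $1$ & $k$ & $-k$ & $l_j/2$ & $-l_j/2$ & $p=3k+\sum_jl_j$
\end{tabular}
\end{center}
Each $Q_j$ is also odd under its own vector-like gauged $\mathbb Z_2$. For the one-doublet version, identify $H_d$ with $H_u$, set $k=0$, and omit all quantities labelled $H$ below.

The colour anomaly is cancelled by $r=-1$, and the $SU(2)$ anomaly vanishes. The remaining anomalies are cancelled by counterterms as in \cite{CIK}. Following \cite{BD}, we impose no quantization condition on the abelian ones. We take the St\"uckelberg mass of order $\Lambda$ and $S=0$.

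The mass terms are $\phi^kH_d^\dagger H_u/\Lambda^{k-2}$ and $\phi^{l_j}\bar Q_{jL}Q_{jR}/\Lambda^{l_j-1}$. For $\langle\phi\rangle=f=\epsilon\Lambda$ and $\tan\beta\sim1$,
\begin{equation}
m_H^2\sim\epsilon^k\Lambda^2,\qquad m_j\sim\epsilon^{l_j}\Lambda,\qquad\cA\sim\epsilon^p\Lambda^4,
\end{equation}
and $\cO\propto\phi^pU^{-1}$. Assume $\cA\lesssim v^4$, and include every gauge invariant operator with a coefficient of order one, apart from the tuned scalar masses. We claim that every perturbative contribution to the axion potential is then $\lesssim\cA$. Here and in the proof, $\lesssim$ allows for numerical factors and logarithms at each fixed order.

\paragraph{Labels of an operator.}
Consider a monomial operator of dimension $d$ that contains $U^{-w}$. We assign it additive labels $x_\phi$, $x_H$ and $x_j$. The field $\phi$ has $x_\phi=1$. The field $H_d$ has $x_H=1$, while $d_R$ and $e_R$ have $x_H=-1$. The fields $Q_{jL}$ and $Q_{jR}$ have $x_j=1/2$ and $-1/2$. The total $x_j$ is an integer because of the $\mathbb Z_2$. Gauge invariance reads
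\begin{equation}
x_\phi+kx_H+\sum_jl_jx_j=wp .
\label{sel}
\end{equation}
The dimension satisfies
\begin{equation}
d\ \ge\ |x_\phi|+2|x_H|+3\sum_j|x_j| .
\label{dim}
\end{equation}
The first and last terms are immediate. For the middle one, note that the total hypercharge vanishes, so that $x_H$ is the sum of $x_H-Y$ over the fields. For $H_u,H_d,q_L,u_R,d_R,\ell_L,e_R$ the values of $2|x_H-Y|$ are $1,1,\frac13,\frac43,\frac43,1,0$, and none exceeds the dimension of the field.

At a scale $\mu$, let $g$ be the coefficient of the operator in units of $\mu$, and define
\begin{equation}
W(\mu)=\Big(\frac{\cA}{\mu^4}\Big)^{w}\Big(\frac{\mu}{f}\Big)^{x_\phi}\Big(\frac{\mu^2}{m_H^2}\Big)^{x_H}\prod_j\Big(\frac{\mu}{m_j}\Big)^{x_j}.
\end{equation}
Below each of the thresholds $f$, $m_H$ and $m_j$, the corresponding label is dropped from $W$ and from (\ref{dim}). The weight $W$ is continuous at thresholds, multiplicative for products of operators, and inverted by conjugation. We prove by induction that
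\begin{equation}
|g|\lesssim W
\label{ind}
\end{equation}
at every threshold, for every operator other than the axion-independent constant. At $\mu=\Lambda$ this holds because (\ref{sel}) gives $W=1$.

\paragraph{Descending to the next threshold.}
By dimensional analysis $g/W\propto\mu^{e}$, and (\ref{dim}) gives
\begin{equation}
e=d-4+4w-x_\phi-2x_H-\sum_jx_j\ \ge\ 4(w+N_--1),
\end{equation}
where $N_-=\max(-x_H,0)+\sum_j\max(-x_j,0)$. There are two cases.

(i) If $w+N_-\ge1$, then $e\ge0$ and (\ref{ind}) is preserved as $\mu$ decreases.

(ii) If $w+N_-\le0$, evaluate $W$ at the next threshold, where the factor containing $f$ is equal to one or absent. Since $\cA\lesssim v^4$, the ratio $\cA/\mu^4$ is no larger than $1$, $m_H^2/\mu^2$ or any remaining $m_j/\mu$. The $-w\ge N_-$ factors of $\mu^4/\cA$ therefore compensate all the small factors, and $W\gtrsim1$. It is enough to show that $|g|\lesssim1$.

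If the conjugate operator falls under (i), then $|g|\lesssim1/W\lesssim1$. Otherwise both operators fall under (ii), and adding the two conditions forces $w=x_H=x_j=0$. Above the threshold $f$, (\ref{sel}) then gives $x_\phi=0$ as well. For such operators $|g|\lesssim1$ is automatic if $d\ge4$. Those with $d<4$ are the diagonal scalar masses, which are tuned to produce the assumed spectrum and so also obey $|g|\lesssim1$.

\paragraph{Loops and matching.}
Power divergences only renormalize operators that are already included, so we use dimensional regularization. In units of the threshold mass, each logarithmic mixing term and each matching diagram is a product of the couplings just bounded, times a number and logarithms. This includes the tree-level exchange of heavy fields. The labels that survive below the threshold add over the vertices. Those that are dropped have a factor of one in $W$ at that scale. Multiplicativity then gives (\ref{ind}) for the induced operator. Fluctuations of the axion only add powers of $\mu/f\le1$ and do not change the labels. This completes the induction.

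The terms with $w=0$ respect the global symmetry that acts as $U(1)_B$ on all fields except $U$, and they give no perturbative axion potential. At the last threshold $\mu=v$, (\ref{ind}) bounds a term of the vacuum energy with $w\neq0$ by $v^4(\cA/v^4)^{|w|}\lesssim\cA$. This proves the claim.

Thus the two standard limits are attained. Six triplets with masses of a few TeV realize the second bound in (\ref{count}), and the models without triplets realize the second bound in (\ref{mH}). Among the latter, $k=4$ reproduces the operators $\phi^4H_d^\dagger H_u$ and $\phi^{12}$ of the discrete gauge model of \cite{SY}, which has supersymmetric precursors \cite{KN}. For $m_H\sqrt{\sin\beta\cos\beta}$ between $1$ and $9$ TeV it gives $f_a=\sqrt2f/12\simeq(1\text{--}4)\times10^{10}$ GeV and an axion mass of $0.15$--$0.45$ meV, close to the lightest window considered in \cite{CGM}.

\section{Conclusions}

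Gauge invariance cannot suppress the periodic potential of a gauged axion below the product of masses (\ref{main}), whatever the extra gauge group and its charges. For one or two doublets with the standard Yukawa structure, this product is attained to all orders in perturbation theory, up to numerical factors and logarithms. We have not shown that the factor $\prod_qy_q$ is optimal for a general flavour structure.

The existence of the operator is an exact statement under the four properties listed above. The numerical limits also assume unsuppressed Planck-scale coefficients. They do not apply to supersymmetric, composite or extra-dimensional axions, and they are relaxed by a large instanton action as specified in (\ref{sumrule}). Within these assumptions, a gauge-protected QCD axion with two doublets, standard Yukawa couplings and no new quarks comes with additional Higgs bosons below some tens of TeV, for any value of its decay constant.

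\end{document}
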